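\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assu}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\tmix}{t_{\rm mix}}
\newcommand{\Ccal}{\mathcal{C}}

\begin{document}

\title{A short proof of the convergence of mixing times\\ for random walks on finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Croydon, Hambly and Kumagai showed that if a sequence of finite graphs converges together with its invariant measures and heat kernels, then the rescaled $L^p$-mixing times converge too. We give a short proof of this theorem for all $p\in[1,\infty]$, starting from the definitions. Mapping the graphs into the limit space reduces the approximation step to the convergence of the norms of one continuous function, and Doeblin's minorization shows that the limiting distance from stationarity cannot rest at the mixing threshold. The argument also covers walks started from a root, and it dispenses with three hypotheses of the original statement.
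\end{abstract}

\section{Introduction}

For many critical random graphs, the order of the mixing time is determined by volume and resistance. A well-known instance is the largest component of the Erd\H{o}s-R\'enyi graph on $N$ vertices in the critical window, whose mixing time was shown by Nachmias and Peres \cite{NP} to be of order $N$. Croydon, Hambly and Kumagai \cite{CHK} found a general criterion for passing from estimates of this kind to limit theorems. They applied it to this component, to Galton-Watson trees, to fractal graphs with random weights and to the range of a high-dimensional random walk. Our aim is to give a simpler proof of their criterion.

We first describe the limiting objects. Throughout, $(F,d_F)$ is a compact metric space carrying a non-atomic Borel probability measure $\pi$ of full support, and $X^F$ is a conservative $\pi$-symmetric Hunt process on $F$. We suppose that $X^F$ has a transition density $(q_t(x,y))_{x,y\in F,t>0}$ with respect to $\pi$ that is jointly continuous and strictly positive. By continuity and full support, the identities
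\begin{equation}\label{ident}
q_t(x,y)=q_t(y,x),\quad \int_Fq_t(x,z)\pi(dz)=1,\quad q_{t+s}(x,y)=\int_Fq_t(x,z)q_s(z,y)\pi(dz)
\end{equation}
hold at every point. For $p\in[1,\infty]$, put
\[D_p(x,t):=\|q_t(x,\cdot)-1\|_{L^p(\pi)},\qquad
\tmix^p(F):=\inf\Big\{t>0:\sup_{x\in F}D_p(x,t)\leq 1/4\Big\}.\]

On the discrete side, for each $N\geq1$ let $G^N$ be a finite connected graph whose vertex set $V^N$ has at least two elements and is equipped with a metric. The edges carry positive weights, and the random walk $X^N$ leaves a vertex along an edge chosen with probability proportional to its weight. This walk is reversible, and its invariant probability measure $\pi^N$ charges every vertex. For integers $m\geq0$, its transition density and the smoothed version of that density are
\[p^N_m(u,v):=\frac{\mathbf{P}_u(X^N_m=v)}{\pi^N(\{v\})},\qquad q^N_m(u,v):=\frac{p^N_m(u,v)+p^N_{m+1}(u,v)}{2}.\]
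We define $q^N_s$ for real $s\geq0$ by linear interpolation, and set
\[D^N_p(u,s):=\|q^N_s(u,\cdot)-1\|_{L^p(\pi^N)},\qquad
\tmix^p(G^N):=\inf\Big\{s>0:\max_{u\in V^N}D^N_p(u,s)\leq1/4\Big\}.\]
The last infimum may be taken over integer or over real $s$; the proof below applies to both conventions.

The two sides are linked by the following hypothesis, which is \cite[Assumption 1]{CHK}. The notion of convergence involved is recalled in Section \ref{sgh}.

\begin{assu}\label{a1}
There are positive numbers $(\gamma(N))_{N\geq1}$ such that, for each compact interval $I\subset(0,\infty)$, the triples $(V^N,\pi^N,(q^N_{\gamma(N)t})_{t\in I})$ converge to $(F,\pi,(q_t)_{t\in I})$ in the spectral Gromov-Hausdorff sense.
\end{assu}

\begin{thm}[cf.\ {\cite[Theorem 1.4]{CHK}}]\label{main}
Under Assumption \ref{a1}, for every $p\in[1,\infty]$ we have $\tmix^p(F)\in(0,\infty)$ and
\[\gamma(N)^{-1}\tmix^p(G^N)\rightarrow\tmix^p(F).\]
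\end{thm}

The statement in \cite{CHK} has three further hypotheses: that the boundary of every ball is $\pi$-null, that $q_t(x,\cdot)$ is never identically $1$, and that $D_p(x,t)\to0$ as $t\to\infty$ for every $x$. We need none of them.

Our proof shares its outline with that of \cite{CHK}: the distances from stationarity converge, and the limiting distance crosses the level $1/4$ strictly. In \cite{CHK}, all the graphs are first embedded in one metric space (Lemma 2.2 there), and the discrete kernels are shown to be asymptotically equicontinuous (Lemma 2.3). Strict monotonicity comes from the case of equality in Jensen's inequality, with separate arguments for $p=1$ and $p>1$ (Lemma 3.1). Mixing times from a given point are then compared through Riemann sums over a partition into continuity sets (Proposition 3.2). Finally, regularity of these times in the starting point (Lemma 3.4) and a covering argument give the theorem. Cabezas, Croydon and Fribergh have recently adapted that argument to a continuous-time walk on high-dimensional critical percolation clusters, with a general threshold \cite[Theorem 1.6(iii) and Corollary 5.8]{CCF}. They compare heat kernels along correspondences, as we do here.

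Two observations replace the steps just listed. The first is that, if one maps the graphs into $F$ instead of mapping $F$ into the graphs, then the discrete density is uniformly close to the pull-back of a single continuous function. The portmanteau theorem can be applied directly to that function, even when the starting point moves with $N$. In particular the worst starting point needs no separate treatment. The second is that a small constant can be subtracted from $q_s$ without destroying its positivity or changing its action on functions of mean zero. This gives both the strict crossing and the finiteness of $\tmix^p(F)$, for all $p$ at once.

Both tools are classical. Pushing measures forward by approximate isometries goes back at least to Fukaya \cite{Fuk}, and is used for another purpose in the proof of \cite[Lemma 2.1]{CHK}. Subtracting a constant is Doeblin's minorization argument; see \cite{RR} for an account, and \cite{DLM} for contraction estimates in more general distances. Our short-time bound, which shows that $\tmix^p(F)>0$, follows the one in \cite[Lemma 3.1]{CHK}. No result from these papers is assumed below.

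The paper has two further sections. In Section \ref{sgh} we recall the meaning of Assumption \ref{a1} and draw two consequences from it. In Section \ref{mix} we prove Theorem \ref{main}, followed by its counterpart for rooted graphs.

\section{Consequences of spectral Gromov-Hausdorff convergence}\label{sgh}

In this section we show that Assumption \ref{a1} implies the convergence of the distances from stationarity and the divergence of the time scales. We begin by writing the assumption out.

A correspondence between $V^N$ and $F$ is a set $\Ccal\subseteq V^N\times F$ that projects onto both factors. Given a compact interval $I\subset(0,\infty)$, the spectral Gromov-Hausdorff distance between the two triples in Assumption \ref{a1} is defined in \cite[Section 2]{CHK} as the infimum of
\[d_H^Z(V^N,F)+d_P^Z(\pi^N,\pi)+\sup_{(u,x),(v,y)\in\Ccal}\Big(d_Z(u,x)+d_Z(v,y)+\sup_{t\in I}\big|q^N_{\gamma(N)t}(u,v)-q_t(x,y)\big|\Big).\]
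Here $\Ccal$ ranges over correspondences, $(Z,d_Z)$ ranges over metric spaces containing isometric copies of $V^N$ and $F$, and $d_H^Z$, $d_P^Z$ are the Hausdorff and Prohorov distances. The assumption says that this infimum tends to $0$. So, for each $I$, we can fix numbers $\eps_N\to0$, spaces $(Z_N,d_N)$ and correspondences $\Ccal_N$ such that
\begin{align}
d_N(u,x)&\leq\eps_N, &&(u,x)\in\Ccal_N,\label{dist}\\
\pi^N(A)&\leq\pi(\{y\in F:d_N(y,A)\leq\eps_N\})+\eps_N, &&A\subseteq V^N,\label{meas}\\
\big|q^N_{\gamma(N)t}(u,v)-q_t(x,y)\big|&\leq\eps_N, &&(u,x),(v,y)\in\Ccal_N,\ t\in I.\label{kern}
\end{align}
We call $u$ and $x$ \emph{partners} if $(u,x)\in\Ccal_N$. Every point of $V^N$ or $F$ has a partner.

\begin{lem}\label{conv}
Suppose that Assumption \ref{a1} holds, and fix $I$ and $p\in[1,\infty]$. If $(u_N,x_N)\in\Ccal_N$, $x_N\to x$ in $F$ and $t_N\to t$ in $I$, then
\[D^N_p(u_N,\gamma(N)t_N)\rightarrow D_p(x,t).\]
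The same is true when $N$ is restricted to a subsequence.
\end{lem}

\begin{proof}
Choose a partner $h_N(v)\in F$ for each $v\in V^N$, and let $f:=q_t(x,\cdot)-1$. By \eqref{kern} and the uniform continuity of $q$ on $I\times F\times F$,
\[\max_{v\in V^N}\big|q^N_{\gamma(N)t_N}(u_N,v)-1-f(h_N(v))\big|\leq\eps_N+\sup_{y\in F}\big|q_{t_N}(x_N,y)-q_t(x,y)\big|\rightarrow0.\]
It is therefore enough to prove that $\|f\circ h_N\|_{L^p(\pi^N)}\to\|f\|_{L^p(\pi)}$. If $K\subseteq F$ is closed, then \eqref{dist} and \eqref{meas} give
\[\pi^N(h_N^{-1}(K))\leq\pi(\{y\in F:d_F(y,K)\leq2\eps_N\})+\eps_N\rightarrow\pi(K).\]
By the portmanteau theorem, $\pi^N\circ h_N^{-1}\to\pi$ weakly on $F$, and integrating $|f|^p$ settles the case $p<\infty$. For $p=\infty$, since $\pi^N$ and $\pi$ have full support, the two norms are the maxima of $|f|$ over $h_N(V^N)$ and over $F$. The former tends to the latter because $f$ is continuous and, by \eqref{dist}, each point of $F$ lies within $2\eps_N$ of $h_N(V^N)$.
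\end{proof}

The next lemma, which is evident in applications, ensures that one step of the walk is negligible on the scale $\gamma(N)$.

\begin{lem}\label{gam}
Under Assumption \ref{a1}, $\gamma(N)\to\infty$.
\end{lem}

\begin{proof}
Fix $t>0$, an interval $I$ containing $t$, and a point $x\in F$ with partners $u_N\in V^N$. By \eqref{dist} and \eqref{meas},
\[\pi^N(\{u_N\})\leq\pi(\{y\in F:d_F(x,y)\leq2\eps_N\})+\eps_N\rightarrow\pi(\{x\})=0.\]
If $\gamma(N)t\leq1/2$, then $q^N_{\gamma(N)t}\geq q^N_0/2\geq p^N_0/4$, so \eqref{kern} yields $1/(4\pi^N(\{u_N\}))\leq q_t(x,x)+\eps_N$. This can happen for only finitely many $N$. Thus $\liminf_N\gamma(N)\geq1/(2t)$ for every $t>0$.
\end{proof}

\section{Scaling limits of $L^p$-mixing times}\label{mix}

\subsection{Proof of Theorem \ref{main}}

The remaining ingredient is a contraction estimate. For $s>0$, let
\[c_s:=\tfrac12\min_{x,y\in F}q_s(x,y).\]
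Since $q_s$ is continuous and positive, $F$ is compact and \eqref{ident} holds, we have $c_s\in(0,1/2]$.

\begin{lem}\label{contr}
Let $p\in[1,\infty]$. For all $x\in F$, $u\in V^N$ and real $s,t>0$,
\begin{align}
D_p(x,t+s)&\leq(1-c_s)D_p(x,t),\label{doeb}\\
D^N_p(u,s+1)&\leq D^N_p(u,s).\label{mono}
\end{align}
\end{lem}

\begin{proof}
Let $\nu$ be a probability measure and $k\geq0$ a symmetric kernel with $\int k(y,z)\nu(dz)=1$ for every $y$. The operator $Kf:=\int k(\cdot,z)f(z)\nu(dz)$ satisfies $\|Kf\|_{L^p(\nu)}\leq\|f\|_{L^p(\nu)}$. Indeed, this is clear for $p=\infty$, and otherwise follows on integrating Jensen's inequality $|Kf|^p\leq K(|f|^p)$.

For \eqref{doeb}, take $\nu=\pi$, $k=(q_s-c_s)/(1-c_s)$ and $f=q_t(x,\cdot)-1$. As $\int f\,d\pi=0$, the identities \eqref{ident} give $(1-c_s)Kf=q_{t+s}(x,\cdot)-1$. For \eqref{mono}, take $\nu=\pi^N$, $k=p^N_1$ and $f=q^N_s(u,\cdot)-1$. By the Markov property and linearity, $Kf=q^N_{s+1}(u,\cdot)-1$.
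\end{proof}

The theorem now follows by combining the three lemmas.

\begin{proof}[Proof of Theorem \ref{main}]
Write $T:=\tmix^p(F)$. Iterating \eqref{doeb} gives
\begin{equation}\label{expo}
\sup_{x\in F}D_p(x,n+1)\leq(1-c_1)^n\max_{x,y\in F}|q_1(x,y)-1|\rightarrow0\qquad\mbox{as }n\to\infty,
\end{equation}
so $T<\infty$. Since $\pi$ is non-atomic, a given point $x$ lies in an open ball $B$ with $\pi(B)<1/2$, and
\[D_p(x,t)\geq D_1(x,t)\geq\mathbf{P}_x(X^F_t\in B)-\pi(B).\]
By right-continuity of paths, the right-hand side tends to $1-\pi(B)>1/2$ as $t\to0$. Hence $T>0$. Now fix $0<a<T<b$, and take the correspondences $\Ccal_N$ associated with $I=[a,2b]$.

\emph{Lower bound.} As $a<T$, there is an $x\in F$ with $D_p(x,a)>1/4$. Let $u_N$ be a partner of $x$, and let $a_N$ minimize the continuous function $D^N_p(u_N,\cdot)$ on $[\gamma(N)a,\gamma(N)a+1]$. Then $a_N/\gamma(N)\to a$ by Lemma \ref{gam}. Any $s\in(0,\gamma(N)a]$ can be moved into this interval by adding a non-negative integer, so \eqref{mono} and Lemma \ref{conv} give
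\[\inf_{0<s\leq\gamma(N)a}D^N_p(u_N,s)\geq D^N_p(u_N,a_N)\rightarrow D_p(x,a)>1/4.\]
Thus $\tmix^p(G^N)\geq\gamma(N)a$ for all large $N$.

\emph{Upper bound.} As $b>T$, there is a $t<b$ with $\sup_xD_p(x,t)\leq1/4$. By \eqref{doeb}, it follows that $D_p(x,b)<1/4$ for every $x\in F$. Let $b_N:=\lceil\gamma(N)b\rceil$, so that $b_N/\gamma(N)\to b$ by Lemma \ref{gam}. Suppose that $\tmix^p(G^N)>b_N$ for infinitely many $N$. For each such $N$, choose a vertex $u_N$ with $D^N_p(u_N,b_N)>1/4$ and a partner $x_N$ of $u_N$. By compactness, $x_N$ converges along a subsequence to some $x\in F$. Lemma \ref{conv} then gives $D_p(x,b)\geq1/4$, a contradiction. Thus $\tmix^p(G^N)\leq b_N$ for all large $N$.

We have shown that
\[a\leq\liminf_{N\to\infty}\gamma(N)^{-1}\tmix^p(G^N)\leq\limsup_{N\to\infty}\gamma(N)^{-1}\tmix^p(G^N)\leq b,\]
and it remains to let $a\uparrow T$ and $b\downarrow T$.
\end{proof}

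\begin{rem}
If the mixing time is defined using integer times, one can simply take $a_N=\lceil\gamma(N)a\rceil$ in the lower bound. We used a minimizer in order to cover real times as well, because $D^N_p(u,\cdot)$ need not be monotone between integers. On a triangle with equal weights, for example, it vanishes at time $2/3$ but not at time $1$.
\end{rem}

\subsection{Walks started from a root}

For random trees and the Erd\H{o}s-R\'enyi graph, the heat kernel convergence obtained in \cite{CHK} concerns only walks started from a root. The proof above needs no new idea in this situation. Fix $\rho^N\in V^N$ and $\rho\in F$, and define
\[\tmix^{N,p}(\rho^N):=\inf\{s>0:D^N_p(\rho^N,s)\leq1/4\},\qquad \tmix^p(\rho):=\inf\{t>0:D_p(\rho,t)\leq1/4\}.\]
Writing out the pointed convergence of \cite[Assumption 2]{CHK}, as in Section \ref{sgh}, gives the following condition.

\begin{assu}\label{a2}
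There are positive numbers $(\gamma(N))_{N\geq1}$ with the following property. For each compact interval $I\subset(0,\infty)$, there are numbers $\eps_N\to0$, metric spaces $(Z_N,d_N)$ containing isometric copies of $V^N$ and $F$, and correspondences $\Ccal_N\ni(\rho^N,\rho)$, such that \eqref{dist} and \eqref{meas} hold, and \eqref{kern} holds for $(u,x)=(\rho^N,\rho)$.
\end{assu}

\begin{thm}[cf.\ {\cite[Theorem 3.5]{CHK}}]\label{rooted}
Under Assumption \ref{a2}, for every $p\in[1,\infty]$ we have $\tmix^p(\rho)\in(0,\infty)$ and
\[\gamma(N)^{-1}\tmix^{N,p}(\rho^N)\rightarrow\tmix^p(\rho).\]
\end{thm}

\begin{proof}
Take $u_N=\rho^N$ and $x_N=x=\rho$ throughout the proofs of Lemma \ref{conv}, Lemma \ref{gam} and Theorem \ref{main}, and omit the suprema over starting points. The bound \eqref{kern} is then used only with $(u,x)=(\rho^N,\rho)$, while Lemma \ref{contr} does not depend on either assumption.
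\end{proof}

\begin{rem}
For stable trees and the scaling limit of the critical Erd\H{o}s-R\'enyi graph, the condition that balls have null boundary is checked in \cite[Sections 5.2 and 5.3]{CHK} only for $\pi$-almost every center, and the original proof has to be adjusted accordingly. Theorem \ref{rooted} imposes no condition on balls, so it applies to these examples as it stands. Nor is there any need to verify convergence to stationarity separately, since it follows from \eqref{doeb} and \eqref{expo}.
\end{rem}

\end{document}
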